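# Pinning of threshold dynamics and phase fields on finite graphs: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Gennip, Guillen, Osting, and Bertozzi showed that the Merriman–Bence–Osher (MBO) scheme on a finite graph is pinned when its time step lies below either a spectral bound or a curvature bound. They proved the two bounds separately. We obtain both from one inequality for a matrix with nonnegative entries. The argument shows that the spectral condition is a special case of the curvature condition, and it raises the constant in the latter from $1/2$ to the optimal value $\log 2$.

We also treat the two companion theorems. Pinning for the Allen–Cahn equation follows from the invariance of a box. The hypothesis of the local non-pinning theorem turns out never to hold. The same matrix inequality gives a replacement whose hypothesis can be met.

## 1. Introduction

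The MBO scheme [9] moves a set by diffusing its indicator function for a time $\tau$ and then rounding. On a graph, a short diffusion may be undone entirely by the rounding, and the set is then called *pinned*. The graph Allen–Cahn equation behaves similarly when its parameter $\varepsilon$ is small. Both processes are used for data classification [1, 8], so one wants explicit parameter ranges in which pinning occurs.

**Earlier work.** Such ranges were found for arbitrary weighted graphs by van Gennip, Guillen, Osting, and Bertozzi [10]. Write $\Delta$ for the graph Laplacian, $\rho$ for its spectral radius, and $\kappa_S=\Delta\chi_S$ for the curvature of a node set $S$. The remaining notation is in Section 2. Their pinning theorem [10, Theorem 4.2] states that $S$ is pinned if

$$
\tau<\rho^{-1}\log\Big(1+\tfrac12 d_-^{r/2}(\operatorname{vol}S)^{-1/2}\Big)
\qquad\text{or}\qquad
\tau\le \frac1{2\|\kappa_S\|_\infty},
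\tag{1}
$$

and that every set is pinned if $\tau<\rho^{-1}\log\frac32$. We take this as the main theorem of [10]. Two others are announced with it as the new results of that paper: a local condition that forces a node to change phase [10, Theorem 4.8], and pinning for the Allen–Cahn equation [10, Theorem 5.3].

The original proof estimates $\|e^{-\tau\Delta}\chi_S-\chi_S\|_\infty$ twice. For the first condition in (1), it passes to a weighted $\ell^2$ norm and bounds the operator norm of $e^{-\tau\Delta}-I$. For the second, it integrates the heat equation and applies a comparison principle. That principle is proved through a first contact time, connectivity, and uniqueness for ODEs.

The later treatments known to us keep this approach. Boyd, Bae, Tai, and Bertozzi [2] and Keetch and van Gennip [6] apply the operator norm method to modularity and Max-Cut schemes. Budd and van Gennip [3] reuse the estimates of [10] for a semi-discrete scheme.

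**New results.** We replace both estimates, and the lemmas behind them, by the one-sided bound

$$
e^{-t\Delta}\chi_S\ \ge\ e^{-t\|\kappa_S\|_\infty}\chi_S .
$$

Applied to $S$ and to its complement, it gives pinning whenever $\tau\|\kappa_S\|_\infty<\log2$. This contains all three assertions of the main theorem. The whole proof consists of inequality (2), Lemma 3.1, and the few lines after Theorem 4.1. It uses no result from [10].

We then prove the two companion theorems as stated. For the local theorem, the proof shows that the statement is vacuous (Proposition 4.4), and Theorem 4.5 gives a usable substitute.

The tools are classical. Shifting a Markov generator to obtain a nonnegative matrix is Jensen's uniformization [4], and iterating an inequality $Bv\ge\lambda v$ is standard in Perron–Frobenius theory. Invariant intervals were used by Keener [5] to prove pinning on a lattice. Maximum norm bounds for a graph Allen–Cahn scheme appear in [7].

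**Outline.** Section 2 fixes notation and Section 3 proves the basic inequality. Sections 4 and 5 treat the MBO scheme and the Allen–Cahn equation. Section 6 contains examples, and Section 7 a short discussion.

## 2. Setup

Let $V$ be the node set of a finite graph with weights $\omega_{ij}=\omega_{ji}\ge0$ and $\omega_{ii}=0$. The degrees $d_i=\sum_j\omega_{ij}$ are assumed positive, with minimum $d_-$ and maximum $d_+$. The graph need not be connected. Fix $r\in[0,1]$ and put

$$
a_{ij}=d_i^{-r}\omega_{ij},\qquad a_i=\sum_j a_{ij},\qquad (\Delta u)_i=\sum_j a_{ij}(u_i-u_j).
$$

For $S\subset V$, let $\chi_S$ be its indicator function and $\operatorname{vol}S=\sum_{i\in S}d_i^r$. Inequalities between functions are meant at every node, and $\|u\|_\infty=\max_i|u_i|$. An upper bound on a parameter is read as $+\infty$ if its denominator vanishes.

The operator $\Delta$ annihilates constants and is self-adjoint for $\langle u,v\rangle_{\mathcal V}=\sum_i d_i^ru_iv_i$. Its spectral radius $\rho$ is therefore its operator norm for $\|\cdot\|_{\mathcal V}$. Since $a_i$ is the Rayleigh quotient of $\chi_{\{i\}}$,

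$$
a_i\le\rho\qquad\text{for all } i\in V. \tag{2}
$$

## 3. Curvature and diffusion on graphs

The curvature of $S$, denoted $\kappa_S^{1,r}$ in [10], is

$$
(\kappa_S)_i=(\Delta\chi_S)_i=
\begin{cases}
\ \ \,\sum_{j\notin S}a_{ij}, & i\in S,\\[2pt]
-\sum_{j\in S}a_{ij}, & i\notin S.
\end{cases}
$$

Let $K(S)=\max_{i\in S}(\kappa_S)_i$, with $K(\emptyset)=0$. We have $\kappa_{S^c}=-\kappa_S$, and (2) gives

$$
K(S),\,K(S^c)\ \le\ \|\kappa_S\|_\infty\ \le\ \rho. \tag{3}
$$

**Lemma 3.1.** *For every $S\subset V$ and $t\ge0$,*

$$
e^{-t\Delta}\chi_S\ \ge\ e^{-tK(S)}\chi_S .
$$

*Proof.* By (2), the matrix $B=\rho I-\Delta$ has nonnegative entries. Since $\kappa_S\le0$ outside $S$, we have $B\chi_S\ge(\rho-K(S))\chi_S$, where $\rho-K(S)\ge0$. By induction,

$$
B^m\chi_S\ge(\rho-K(S))^m\chi_S\qquad (m\ge0).
$$

Multiply by $e^{-\rho t}t^m/m!$ and sum over $m$. ∎

In probabilistic terms, the random walk generated by $-\Delta$ leaves $S$ at rate at most $K(S)$.

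## 4. Threshold dynamics on graphs

One MBO iteration with time step $\tau>0$ replaces $S$ by

$$
\{i\in V:(e^{-\tau\Delta}\chi_S)_i\ge\tfrac12\}.
$$

The set $S$ is *pinned* if this set is $S$ again. In that case all later iterates equal $S$.

### 4.1. Small time steps

**Theorem 4.1.** *If $\tau\|\kappa_S\|_\infty<\log2$, then $S$ is pinned. In particular, $S$ is pinned under either condition in (1), and every set is pinned if $\tau<\rho^{-1}\log2$.*

*Proof.* Let $v=e^{-\tau\Delta}\chi_S$, so that $1-v=e^{-\tau\Delta}\chi_{S^c}$. Lemma 3.1, applied to $S$ and to $S^c$, gives $v>\frac12$ on $S$ and $1-v>\frac12$ on $S^c$. Hence $S$ is pinned.

By (3), the hypothesis holds whenever $\tau\rho<\log2$. For $S\neq\emptyset$ we have $\operatorname{vol}S\ge d_-^r$, so the first condition in (1) gives $\tau\rho<\log\frac32$. For $S=\emptyset$ the curvature is zero. The second condition in (1) suffices because $\frac12<\log 2$. ∎

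**Remark 4.2.** This proof also closes two small gaps in the original one. At $\tau=1/(2\|\kappa_S\|_\infty)$, the estimate in [10] is $\|v-\chi_S\|_\infty\le\frac12$, which leaves open a tie at a node outside $S$. Also, the uniform bound $\rho^{-1}\log\frac32$ is deduced there from the first condition in (1), but that deduction requires $\operatorname{vol}S\le d_-^r$.

**Remark 4.3.** For any $\tau$, the iterates reach a pinned set in finitely many steps [10, Proposition 4.6]. For completeness, here is the Lyapunov argument of [10] in $\pm1$ variables. Put $H=e^{-\tau\Delta}$ and $Q(s)=\langle s,Hs\rangle_{\mathcal V}$. The successor $s'$ of $s=2\chi_S-1$ maximizes $\langle\,\cdot\,,Hs\rangle_{\mathcal V}$ over the finite set $\{\pm1\}^V$. Since $H$ is positive definite,

$$
Q(s')-Q(s)=2\langle s'-s,Hs\rangle_{\mathcal V}+Q(s'-s)>0\qquad\text{unless } s'=s.
$$

### 4.2. A local condition for a change of phase

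Fix $x\in V$. Let $A$ be the set of neighbors of $x$ in the phase ($S$ or $S^c$) that does not contain $x$, and let $\bar A=A\cup\{x\}$. Define

$$
(\Delta'u)_i=b_iu_i-\sum_{j\in\bar A}a_{ij}u_j\quad(i\in\bar A),
\qquad (\Delta'u)_i=0\quad(i\notin\bar A).
$$

The displayed definition of $\Delta'$ in [10] has $b_i=\sum_{j\in\bar A}a_{ij}$, while the proofs there use the Dirichlet operator, which has $b_i=a_i$. We allow either choice. Put

$$
k=|(\kappa_S)_x|=\sum_{j\in A}a_{xj},\qquad M=\|(\Delta')^2\chi_A\|_\infty .
$$

Theorem 4.8 of [10] asserts that, if $k^2>M$, then $x$ changes phase in one iteration for every $\tau$ strictly between the two numbers $(k\pm\sqrt{k^2-M})/M$.

**Proposition 4.4.** *One always has $k^2\le M$. Thus the assertion just quoted holds vacuously.*

*Proof.* Let $w=\Delta'\chi_A$. For either choice, $b_i\ge\sum_{j\in\bar A}a_{ij}$, so $w\ge0$ on $A$ and $b_x\ge k$. Since $w_x=-k$,

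$$
M\ \ge\ -(\Delta'w)_x\ =\ b_xk+\sum_{j\in A}a_{xj}w_j\ \ge\ k^2 .\qquad ∎
$$

The proof in [10] bounds the change at $x$ from below by the Taylor polynomial $k\tau-\frac12M\tau^2$. By Proposition 4.4, this never exceeds $\frac12$. Lemma 3.1 gives a lower bound that can.

**Theorem 4.5.** *With $x$, $A$, and $k$ as above, and $K=K(A)$,*

$$
\big|(e^{-\tau\Delta}\chi_S-\chi_S)_x\big|
\ \ge\ k\int_0^\tau e^{-a_x(\tau-t)-Kt}\,dt
\ \ge\ k\tau\,e^{-(a_x+K)\tau/2}. \tag{4}
$$

*The node $x$ changes phase in one iteration whenever either lower bound exceeds $\frac12$. In particular, if*

$$
|(\kappa_S)_x|>\frac e4\,(a_x+K), \tag{5}
$$

*then $x$ changes phase for all $\tau$ in an open interval containing $2/(a_x+K)$.*

These quantities use the same local data as the Dirichlet operator $\Delta'$: the degrees of the nodes of $\bar A$ and the weights between them.

*Proof.* Exchanging $S$ and $S^c$ does not alter the left side of (4), so assume $x\notin S$ and $A\subset S$. Let $u(t)=e^{-t\Delta}\chi_S$. Adding the inequalities of Lemma 3.1 for $A$ and $S\setminus A$ gives $u(t)\ge e^{-Kt}\chi_A$. Hence

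$$
\dot u_x+a_xu_x=\sum_ja_{xj}u_j\ \ge\ ke^{-Kt},\qquad u_x(0)=0 .
$$

Multiplying by $e^{a_xt}$ and integrating proves the first inequality in (4). The second follows from convexity of the exponential. At $\tau=2/(a_x+K)$, the last expression in (4) equals $2k/(e(a_x+K))$, which exceeds $\frac12$ under (5). ∎

## 5. The Allen–Cahn equation on graphs

With the potential $W(u)=(u^2-1)^2$ and $\varepsilon>0$, the equation studied in [10] is

$$
\dot u_i=-(\Delta u)_i+\frac4\varepsilon\,d_i^{-r}u_i(1-u_i^2). \tag{6}
$$

Suppose no $u_i(0)$ vanishes. Choose $0<\alpha<1\le R$ with $\alpha\le|u_i(0)|\le R$ for all $i$, and put

$$
S=\{i:u_i(0)>0\},\qquad g=4\alpha(1-\alpha^2).
$$

**Theorem 5.1.** *The solution of (6) exists for all $t\ge0$ and satisfies $\|u(t)\|_\infty\le R$. Let $C$ be any upper bound for $\|u(t)\|_{\mathcal V}$ on $t\geq 0$. If $\varepsilon$ is at most one of*

$$
\varepsilon_\rho=\frac{g}{C\rho\,d_+^{r/2}},\qquad
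\varepsilon_\kappa=\frac{4\alpha(1-\alpha)^2}{d_+^r\sup_{t\ge0}\|\Delta u(t)\|_\infty},\qquad
\varepsilon_S=\frac{g}{2R\,d_+^r\|\kappa_S\|_\infty},
$$

*then $|u_i(t)|\ge\alpha$ for all $i$ and $t$. In particular, no $u_i$ changes sign.*

The first two thresholds are those of [10, Theorem 5.3]. They involve the solution, but $\|u(t)\|_\infty\le R$ bounds them below independently of $\varepsilon$. The third involves only the graph and the initial data.

*Proof.* Suppose $\|u\|_\infty$ reaches a value $R'>R$ for the first time, at a node $i$. Then $u_i(\Delta u)_i\ge0$ and $u_i^2>1$, so (6) gives $u_i\dot u_i<0$, which is impossible. This proves the bound, and with it global existence.

Let $\sigma_i$ be the sign of $u_i(0)$. Suppose that the inequalities $\sigma_ju_j\ge\alpha$ do not all persist, and let $t_0$ be the infimum of the times at which one fails. All of them hold at $t_0$. For a contradiction, it suffices to show that $\sigma_i\dot u_i(t_0)>0$ at each node with $\sigma_iu_i(t_0)=\alpha$. At such a node,

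$$
\varepsilon d_i^r\sigma_i\dot u_i=g-\varepsilon d_i^r\,y,\qquad\text{where } y=\sigma_i(\Delta u)_i .
$$

So we need $\varepsilon d_i^ry<g$, and we may assume $y>0$.

- If $\varepsilon\le\varepsilon_\rho$, note that $\sum_jd_j^r(\Delta u)_j=0$, so $\Delta u$ is also nonzero at another node. Hence $d_i^{r/2}y<\|\Delta u\|_{\mathcal V}\le\rho C$.
- If $\varepsilon\le\varepsilon_\kappa$, then $\varepsilon d_i^ry\le4\alpha(1-\alpha)^2<g$.
- If $\varepsilon\le\varepsilon_S$, note that nodes in the same phase as $i$ contribute nonpositively to $y=\sum_ja_{ij}(\alpha-\sigma_iu_j)$. Hence $y\le(\alpha+R)|(\kappa_S)_i|<2R\|\kappa_S\|_\infty$.

In each case $\varepsilon d_i^ry<g$. ∎

## 6. Explicit examples

All edges in this section have weight $1$.

### 6.1. Complete graph

Take the complete graph on $n\ge3$ nodes, any $r$, and $S=V\setminus\{x\}$. With $c=(n-1)^{-r}$, the Laplacian multiplies functions of mean zero by $cn$. Therefore

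$$
\rho=cn,\qquad \|\kappa_S\|_\infty=c(n-1),\qquad
(e^{-\tau\Delta}\chi_S)_x=\Big(1-\frac1n\Big)(1-e^{-\rho\tau}).
$$

As in [10, Section 6.1], the node $x$ changes phase exactly when

$$
\tau\ge\tau_c=\rho^{-1}\log\frac{2(n-1)}{n-2}.
$$

Both $\tau_c\rho$ and $\tau_c\|\kappa_S\|_\infty$ tend to $\log2$ as $n\to\infty$. So neither occurrence of $\log2$ in Theorem 4.1 can be increased, for any $r$. The first bound in (1) is smaller than $\tau_c$ by a factor of order $\sqrt n$.

In Theorem 4.5 we have $A=S$, $k=a_x=c(n-1)$, and $K=c$. Condition (5) reads $4(n-1)>en$, which holds for every $n\ge4$.

### 6.2. The four-cycle and a small grid

Corollary 4.10 and Lemma 6.1 of [10] give conditions said to imply $k^2>M$, in conflict with Proposition 4.4. The cause is a sign slip in the proof of that corollary: two terms, each equal to $-d_i'/d_i$ in the notation used there, are cancelled against each other.

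For a counterexample, take the four-cycle with $r=1$, and let $S$ consist of two opposite nodes. The hypotheses of both statements hold at every node, with the parameter of the corollary equal to $0$. However,

$$
e^{-\tau\Delta}\chi_S=\tfrac12+e^{-2\tau}\big(\chi_S-\tfrac12\big),
$$

so $S$ is pinned for every $\tau$.

The same slip affects the $3\times3$ grid of [10, Section 6.4]. There $r=1$, the nodes are numbered row by row, and $S=\{4,6,7,8,9\}$. The center is claimed to change phase for all $\tau\in(3-\sqrt5,\,3+\sqrt5)$. But $\|\kappa_S\|_\infty=\frac34$, so Theorem 4.1 shows that $S$ is pinned at $\tau=0.9$, which lies in that interval.

## 7. Discussion

The spectrum enters the MBO pinning theorem only as an upper bound for the diagonal of $\Delta$. One may replace $\rho$ by $\max_i a_i$ throughout Section 3. The criterion $\tau\|\kappa_S\|_\infty<\log2$ and Theorem 4.5 then use no symmetry of the weights, so they hold on directed graphs as well.

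We have not obtained a counterpart of Theorem 4.5 for equation (6). It would be interesting to know whether a condition like (5), which compares the curvature at $x$ with that of the neighboring set $A$, forces a sign change for suitable $\varepsilon$. This is a variant of [10, Question 7.3].
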